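\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Sp}{{\rm Sp}\,}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{On the Magnetic Ground State of Weakly-Interacting Electrons
in a Dirty Metal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-triplet instability of a dirty metal has been attributed to
ferromagnetism by evaluating a one-loop effective action for uniform
magnetization. We prove that the uniform state is the global minimum of
this action among all spin textures in dimensions $2\le d<4$, with a sharp
bound on the cost of any deformation. We then give a large-$N$ electron
model in which the magnetic saddle point is exact and the loop expansion is
controlled. In two dimensions it orders for arbitrarily weak interactions.
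At two loops, however, its spin stiffness is negative. The ground state is
a metallic helimagnet, whose pitch we calculate. Uniform ferromagnetism
returns above a Lifshitz temperature, and in a wedge of the phase diagram
in $2+\epsilon$ dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion enhances the exchange interaction between electrons. In two
dimensions the enhancement is logarithmic, and the spin-triplet amplitude
diverges under the renormalization group (RG) while the resistance is still
small \cite{Fink,CDLM}. The RG equations do not say what state lies beyond
the divergence.

Ferromagnetism was proposed by Kirkpatrick and Belitz \cite{KB}, by Andreev
and Kamenev \cite{AK}, and by Chamon and Mucciolo \cite{CM}. Nayak and Yang
\cite{NY} computed a one-loop effective action for the magnetization and
found a non-zero minimum for any interaction strength. They later supported
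this with a Hartree-Fock calculation \cite{YN}. Their argument leaves three
questions open. First, the magnetization was assumed to be uniform; density
waves and glassy textures were dismissed on physical grounds. Second, as
they explain, their gap reproduces only part of the RG flow. Third, the
large-$N$ limit in which their saddle point is exact multiplies diffusons,
and it has no evident meaning for electrons.

Other work has not settled these questions. For $2<d<4$ there is a
resummed theory of the critical point \cite{BKMS}, and the ordered phase has
a positive, non-analytic spin stiffness \cite{BKMV}. Large numbers of
flavors have been used to study paramagnetic metals
\cite{PF02,PF05,NBR}, though they do not make Finkelstein's theory soluble
\cite{Burm}. Hartree-Fock simulations at stronger disorder find glassy order
or local moments \cite{ZF,ZFM}, and the most recent of them lists the nature
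of the zero-temperature order as an open problem \cite{ZFM}.

In this paper, we obtain three results.

(i) The uniform ferromagnet is the {\it global} minimum of the
zero-temperature one-loop action, for any interaction strength and
$2\le d<4$. No ansatz is made for the amplitude, direction or period of the
magnetization. The result is the inequality (\ref{eq:bound}), and it applies
to ordinary spin-$1/2$ electrons.

(ii) For electrons with many valleys and a Hund's coupling, the saddle
point for the magnetization is exact. Order sets in for arbitrarily weak
interactions, at a scale (\ref{eq:gap}) which includes the whole one-loop RG
flow. The loop expansion is still controlled at that scale.

(iii) In this limit, the weakly-interacting two-dimensional ground state
is {\it not} uniform. The one-loop minimum is flat to second order in
gradients, and the two-loop stiffness (\ref{eq:rho}) is negative. The ground
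state is a planar helix with wavevector given by (\ref{eq:pitch}).

The logic is that of degenerate perturbation theory. Result (i) removes
every competitor except slow rotations of the magnetization, and the
two-loop term chooses among these. Fluctuation-induced spirals are known in
clean metals \cite{CGS,TKG}. There they come from a ballistic
non-analyticity, whose diffusive counterpart has the opposite sign and
favors uniform order \cite{BKV}. The mechanism found here is purely
diffusive.

Result (i) is a theorem about a definite functional. Results (ii) and (iii)
are obtained by replica perturbation theory and the standard RG. The limits
are $N\to\infty$ first and weak disorder second, and (iii) is evaluated to
leading order in the interaction. We do not determine the ground state for
$N=2$, where the one-loop action is not controlled.

\section{The Model}
\label{sec:model}

Consider spin-$1/2$ electrons in $M$ valleys, so that there are $N=2M$
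flavors $\psi_i$. The Hamiltonian is
\begin{align}
H&=H_0-\frac{J}{2N\nu_0}\int d^dx\,\Big(\sum_{ij}\bs_{ij}\rho_{ij}\Big)^2,\\
H_0&=\int d^dx\Big[\sum_i\psi_i^\dagger
\Big(\frac{(-i\nabla-{\bf A})^2}{2m}+V\Big)\psi_i
-\frac{u}{2\nu_0}\sum_{ij}\rho_{ij}\rho_{ji}\Big].
\end{align}
Here $\nu_0$ is the density of states per flavor, and $\bs$ acts on spin
only. The random potential $V$ gives a diffusion constant $D_0$. A weak
random orbital field of zero mean removes the Cooperons. The densities
$\rho_{ij}=\psi_i^\dagger\psi_j$ are smeared over a distance somewhat longer
than the mean free path, which sets an energy cutoff $\Lambda$. A Coulomb
interaction may be added; it affects one channel out of $N^2$.

For $N=2$, the exchange $u$ and the Hund's coupling $J$ are two parts of the
single triplet interaction of Ref.~\onlinecite{NY}. Without disorder, the
mean-field Stoner criterion is $u+J=1$. We take $u,J>0$ and $u+J<1$, and
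both couplings may be arbitrarily small. We let $N\to\infty$ while holding
fixed $J$ and
\begin{equation}
\gamma=\frac{u}{1-u},\qquad \kappa_0=\frac{N\gamma}{4\pi^2\nu_0D_0}.
\end{equation}
Weak disorder means $\kappa_0\to0$ at fixed $\gamma$ and $J$. This limit
differs from that of Ref.~\onlinecite{PF05}, where screening makes
$\gamma\sim1/N$.

We decouple only the Hund's term, with a three-component field ${\bf h}$.
For static ${\bf h}$ the resulting free energy is
\begin{equation}
\label{eq:F}
F[{\bf h}]=\frac{N\nu_0}{2J}\int d^dx\,{\bf h}^2+F_0[{\bf h}],
\end{equation}
where $F_0$ is the free energy of the interacting system $H_0$ in the Zeeman
field ${\bf h}(x)$. Such a reference system is also used in
Ref.~\onlinecite{KB}. Static fields suffice for finding the dominant
configuration, because H\"older's inequality gives
$|\Tr\prod_je^{-\delta\tau H_j}|\le\prod_j(\Tr e^{-H_j/T})^{T\delta\tau}$
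for the Hamiltonians $H_j$ of the time slices.

\section{Effective Field Theory}

The disorder average of $F_0$ is given by Finkelstein's replicated action
\cite{Fink,Burm},
\begin{equation}
\label{eq:S}
S=\pi\nu\int d^dx\Big\{\Tr\Big[\frac D4(\nabla Q)^2
-\Big(\hat\varepsilon+\frac i2\bD\cdot\bs\Big)Q\Big]
+\frac{\pi\gamma T}{2}\sum_{\alpha,k}\tr q_k^\alpha q_{-k}^\alpha\Big\}
-\frac{N\nu(1+\gamma)}{2T}\int d^dx\,{\bf h}^2 .
\end{equation}
Here $\bD=2(1+\gamma){\bf h}$ is the spin splitting, and
$q_k^\alpha=\sum_nQ^{\alpha\alpha}_{n+k,n}$ is a flavor matrix. The trace
$\Tr$ runs over frequency, replica and flavor, and $\tr$ over flavor only.
We have absorbed the frequency renormalization $Z$ into $\nu=Z\nu_0$, so $D$
is the quasiparticle diffusion constant.

Every $Q$-dependent term of (\ref{eq:S}) is a single flavor trace, and
$\nu D\propto N$. Connected vacuum diagrams are therefore at most of order
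$N^2$, and only planar ones reach this order \cite{tH}. This applies to the
one-replica term, which is the mean of $F_0$. It also applies to the
two-replica term, which is its variance. Thus $F$ is of order $N^2$, and its
sample-to-sample fluctuations are smaller by $1/N$. Since ${\bf h}$ has only
three components, at $N=\infty$ the integral over it reduces to minimizing
the average of (\ref{eq:F}).

For perturbation theory we write
\begin{equation}
Q=\begin{pmatrix}\sqrt{1-w\bar w}&w\\ \bar w&-\sqrt{1-\bar ww}\end{pmatrix},
\qquad \bar w=w^\dagger ,
\end{equation}
where $w_{nm}$ has $\varepsilon_n>0>\varepsilon_m$ and carries frequency
$\omega=\varepsilon_n-\varepsilon_m$. Diffusion in the field $\bD(x)$ is
governed by the operator
\begin{equation}
Lw=-D\nabla^2w+\tfrac i2[\bD\cdot\bs,w],\qquad
{\cal D}_\omega=(L+\omega)^{-1}.
\end{equation}
At $\omega=2\pi Tk$ there are $k$ pairs $(n,m)$. Within each replica the
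interaction acts only on their sum, for which it changes $L+\omega$ into
$L+(1+\gamma)\omega$. The propagator is therefore
\begin{equation}
\label{eq:prop}
\langle w^{\alpha\beta}_{nm}\bar w^{\beta\alpha}_{m'n'}\rangle_0
=\frac{2}{\pi\nu}\,\delta_{n-m,n'-m'}
\Big[\delta_{nn'}{\cal D}_\omega
-2\pi T\gamma\,\delta_{\alpha\beta}\,
{\cal D}_\omega{\cal D}_{(1+\gamma)\omega}\Big].
\end{equation}
We call these two terms the free part and the interaction part.

\section{Renormalization Group Flows and the Ordering Scale}
\label{sec:RG}

Let $t=1/(2\pi N\nu D)$ be the resistance in units of $h/e^2$, and let
$\ell=\ln(\Lambda/E)$ at energy $E$. With the Coulomb interaction included,
the one-loop equations for $H_0$ in $d=2$ are \cite{PF02,Burm}
\begin{equation}
\label{eq:RG}
\frac{dt}{d\ell}=\frac{t^2}{2\pi}\big[2-(N^2-1)\gamma b\big],\qquad
\frac{d\ln\nu}{d\ell}=\frac{t}{2\pi}\big[(N^2-1)\gamma-1\big],\qquad
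\frac{d\gamma}{d\ell}=\frac{t}{2\pi}(1+\gamma)^2,
\end{equation}
where
\begin{equation}
b=\frac2\gamma\Big[\frac{1+\gamma}{\gamma}\ln(1+\gamma)-1\Big]
=1-\frac\gamma3+\dots>0 .
\end{equation}
The loop expansion parameter is
$\kappa=N^2\gamma t/2\pi=N\gamma/(4\pi^2\nu D)$. At $N=\infty$, $\gamma$ is
constant, $d\kappa/d\ell=-b\kappa^2$ and $d\ln\nu/d\ell=\kappa$. Hence
\begin{equation}
\kappa=\frac{\kappa_0}{1+b\kappa_0\ell},\qquad
\nu=\nu_0(1+b\kappa_0\ell)^{1/b}.
\end{equation}
The reference system flows to weak coupling. Since
$\int\kappa^2d\ell=\kappa_0/b$, higher loops shift $\gamma$ and $\ln\nu$
by only $O(\kappa_0)$. There is thus no need to sum all planar diagrams.

The susceptibility $N\nu(1+\gamma)$ nevertheless grows without bound. A
uniform field stops its flow at $E\sim h$. To leading logarithmic accuracy,
the free energy per unit area is then
\begin{equation}
\frac{N\nu_0h^2}{2}\Big[\frac1J-(1+\gamma)
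\Big(1+b\kappa_0\ln\frac\Lambda h\Big)^{1/b}\Big].
\end{equation}
For every $J>0$ this is negative at small $h$. Define $j=[J(1+\gamma)]^b$,
which is less than one because $u+J<1$. The minimum lies at a splitting
$\Delta_0$ given by
\begin{equation}
\label{eq:gap}
\ln\frac{\Lambda}{\Delta_0}=\frac{1-j}{j\,b\,\kappa_0}+O(1),\qquad
\kappa(\Delta_0)=j\,\kappa_0 .
\end{equation}
The expansion parameter is smaller at the ordering scale than at the
cutoff. From now on $\nu$, $D$ and $\kappa$ are evaluated at $\Delta_0$, so
that the loop expansion contains no large ultraviolet logarithms.

\section{Effective Action for an Arbitrary Texture: One-Loop}

This section and the next hold for any $M\ge1$. In the replica limit, the
Gaussian integral over $w$ gives
\begin{equation}
\label{eq:F1}
F_1=T\sum_{\omega>0}\ln\frac{\det[L+(1+\gamma)\omega]}{\det[L+\omega]} .
\end{equation}
The valleys give a factor $M^2$, so we may let $L$ act on $2\times2$ spin
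matrices. Write $\Sp$ for the operator trace per unit volume and
$\langle\cdots\rangle$ for the spatial average, and define
\begin{equation}
K=\Omega-D\nabla^2,\qquad
W_\Omega[\bD]={\rm Re}\,\Sp\big[\ln(L+\Omega)-\ln K\big].
\end{equation}
At $T=0$ we rescale the frequency in the numerator of (\ref{eq:F1}). The
energy per unit volume is then $C\cE$, with
\begin{equation}
\label{eq:E}
\cE[\bD]=a\langle\bD^2\rangle-4\pi D\int_0^\Lambda d\Omega\,W_\Omega[\bD],
\qquad C=\frac{N^2}{32\pi^2D}\,\frac{\gamma}{1+\gamma}.
\end{equation}
The constant $a$ collects all local quadratic terms.

For uniform $\bD$ we have $W_\Omega=\int_k\ln(1+\Delta^2/K_k^2)$, where
$K_k=\Omega+Dk^2$ and $\int_k=\int d^dk/(2\pi)^d$. In $d=2$ this gives
$\cE=\Delta^2[\ln(\Delta/\Delta_0)-\frac12]$, which is the potential of
Ref.~\onlinecite{NY}. In any dimension the gap equation is
\begin{equation}
a=4\pi D\int_0^\Lambda d\Omega\,\Pi_\Omega(0),\qquad
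\Pi_\Omega(q)=\int_k\frac{K_k}{K_k^2+\Delta_0^2}\,\frac1{K_{k+q}} .
\end{equation}
We assume that it has a solution $\Delta_0>0$, as it always does in $d=2$.
Using it to eliminate $a$, we can remove the cutoff for $d<4$:
\begin{equation}
\label{eq:Eren}
\cE[\bD]-\cE_0=4\pi D\int_0^\infty d\Omega\,
\Big\{\Pi_\Omega(0)\big(\langle\bD^2\rangle-\Delta_0^2\big)
-W_\Omega[\bD]+W_\Omega[\Delta_0]\Big\}.
\end{equation}
Here $\cE_0$ is the energy of the uniform solution. The gradient terms lost
in this step are of relative order $\Delta_0/\Lambda$ in $d=2$, which is
exponentially small in $1/\kappa_0$.

\section{The Global Minimum at One-Loop}
\label{sec:global}

We now prove the following statement.

{\it Let $2\le d<4$, and let $\bD(x)=\sum_q\bD_qe^{iq\cdot x}$ be any smooth
periodic vector field, with a unit cell of any size and shape. The
functional (\ref{eq:Eren}) satisfies}
\begin{equation}
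\label{eq:bound}
\cE[\bD]-\cE_0\ \ge\ \sum_qR(q)\,|\bD_q|^2 ,
\end{equation}
{\it where $R$ is given by (\ref{eq:R}) and is strictly positive for
$q\ne0$. The only minimizers are the uniform fields of magnitude
$\Delta_0$.}

The difficulty is that $L$ is not Hermitian and that its potential does not
commute with itself at different points. We first compare $L$ with a simpler
operator, and then use concavity.

\subsection{Reversing the diffusion paths}

For a path $x(s')$, $0\le s'\le s$, define the spin rotation
\begin{equation}
U={\cal P}\exp\Big[-\frac i2\int_0^sds'\,\bD(x(s'))\cdot\bs\Big]\in SU(2).
\end{equation}
By the Feynman-Kac formula, $e^{-sL}$ is the average over Brownian paths of
the map $w\mapsto UwU^{-1}$. The trace of this map is $({\rm tr}_2U)^2$,
where ${\rm tr}_2$ is the spin trace. We have used the fact that
${\rm tr}_2U$ is real for $SU(2)$. Hence
\begin{equation}
\label{eq:FK}
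W_\Omega=-\int_0^\infty\frac{ds}{s}\,\frac{e^{-\Omega s}}{(4\pi Ds)^{d/2}}\,
\mathbb E\big[({\rm tr}_2U)^2-4\big].
\end{equation}
The average $\mathbb E$ is over closed Brownian paths of duration $s$ and
over their base point. The bracket is $O(s^2)$, so the integral converges
for $d<4$.

Now replace the commutator in $L$ by an anticommutator:
\begin{equation}
L'w=-D\nabla^2w+\tfrac i2\{\bD\cdot\bs,w\}.
\end{equation}
Each step along a path now multiplies $w$ by the same matrix on both sides.
The map is therefore $w\mapsto Uw\tilde U$, where $\tilde U$ is the rotation
along the {\it reversed} path. The analog $W'_\Omega$ of $W_\Omega$ is given
by (\ref{eq:FK}) with ${\rm tr}_2U\,{\rm tr}_2\tilde U$ in place of
$({\rm tr}_2U)^2$. The measure on closed paths is invariant under reversal,
so $\mathbb E({\rm tr}_2\tilde U)^2=\mathbb E({\rm tr}_2U)^2$. It follows
that
\begin{equation}
\label{eq:A}
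{\cal A}_\Omega\equiv W'_\Omega-W_\Omega
=\frac12\int_0^\infty\frac{ds}{s}\,\frac{e^{-\Omega s}}{(4\pi Ds)^{d/2}}\,
\mathbb E\big({\rm tr}_2U-{\rm tr}_2\tilde U\big)^2\ \ge\ 0 .
\end{equation}
As in the diamagnetic inequality \cite{Simon}, the sign comes from the
positivity of the path measure.

\subsection{Concavity}

In the basis $w=w_0+{\bf w}\cdot\bs$,
\begin{equation}
L'+\Omega=\begin{pmatrix}K&i\bD^T\\ i\bD&K\end{pmatrix}.
\end{equation}
Eliminating the three components ${\bf w}$ gives
\begin{equation}
W'_\Omega=\Sp\ln(1+X),\qquad
X=\sum_{c=1}^3\big(K^{-1/2}\Delta_cK^{-1/2}\big)^2\ \ge\ 0 .
\end{equation}
The operator $X$ has no spin indices. For $d<4$ it is of trace class at each
Bloch momentum. For the uniform solution it equals $X_0=\Delta_0^2/K^2$,
whatever the direction of the moment. Klein's inequality for the concave
function $\ln(1+x)$ states that
\begin{equation}
\label{eq:B}
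{\cal B}_\Omega\equiv
\Sp\big[\ln(1+X_0)+(1+X_0)^{-1}(X-X_0)-\ln(1+X)\big]\ \ge\ 0,
\end{equation}
with equality only if $X=X_0$. Trace inequalities play a similar part in
proofs that the BCS state is translationally invariant \cite{DGHL}.

In momentum space,
\begin{equation}
\Sp(1+X_0)^{-1}X=\sum_q\Pi_\Omega(q)|\bD_q|^2,\qquad
\Sp(1+X_0)^{-1}X_0=\Pi_\Omega(0)\Delta_0^2 .
\end{equation}
Also, $\Sp\ln(1+X_0)=W_\Omega[\Delta_0]$. Substituting in (\ref{eq:Eren}),
we obtain the identity
\begin{equation}
\label{eq:identity}
\cE[\bD]-\cE_0=\sum_qR(q)|\bD_q|^2
+4\pi D\int_0^\infty d\Omega\,({\cal A}_\Omega+{\cal B}_\Omega),
\end{equation}
where $R(q)=4\pi D\int_0^\infty d\Omega\,[\Pi_\Omega(0)-\Pi_\Omega(q)]$.

\subsection{Positivity of the kernel}

Since $K/(K^2+\Delta_0^2)={\rm Re}\,(K+i\Delta_0)^{-1}$, a Feynman parameter
gives
\begin{equation}
\label{eq:Pi}
\Pi_\Omega(q)=\frac{\Gamma(2-d/2)}{(4\pi D)^{d/2}}\,{\rm Re}\int_0^1dv\,
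\big[\Omega+v(1-v)Dq^2+iv\Delta_0\big]^{d/2-2}.
\end{equation}
The momentum only shifts $\Omega$, and the integrand vanishes at large
$\Omega$. Therefore
\begin{equation}
\label{eq:R}
R(q)=\frac{\Gamma(2-d/2)}{(4\pi D)^{d/2-1}}\int_0^1dv
\int_0^{v(1-v)Dq^2}\!d\Omega\;{\rm Re}\,(\Omega+iv\Delta_0)^{d/2-2}.
\end{equation}
For $2\le d<4$ and $\Omega>0$, the phase of the last factor is less than
$\pi/2$ in magnitude, so $R(q)>0$ for $q\neq0$. Together with (\ref{eq:A}),
(\ref{eq:B}) and (\ref{eq:identity}), this proves (\ref{eq:bound}). A
minimizer must have $\bD_q=0$ for $q\ne0$, and ${\cal B}_\Omega=0$ then
fixes $|\bD|=\Delta_0$. This completes the proof.

The bound is sharp at every $q\ne0$. For a small transverse deformation of
the uniform state, ${\cal A}_\Omega$ and ${\cal B}_\Omega$ are of fourth
order, so $R(q)$ is the exact quadratic energy. In two dimensions,
\begin{equation}
\label{eq:R2}
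R(q)=\frac12\int_0^1dv\,\ln\Big(1+\frac{v^2D^2q^4}{\Delta_0^2}\Big)
=\frac{D^2q^4}{6\Delta_0^2}+O(q^8).
\end{equation}
There is no $q^2$ term. At long wavelengths, the outcome therefore depends
on the next order in $\kappa$.

\section{Beyond One-Loop}
\label{sec:two}

\subsection{The planar two-loop energy}

We now compute the two-loop energy of an arbitrary static texture at
$N=\infty$, to its lowest order $\gamma^2$. Only diagrams with three flavor
loops and no free replica sum survive.

The basic contraction is $w\bar w$, summed over its internal index. The free
part of (\ref{eq:prop}) drops out of it because of the replica sum. As
$T\to0$,
$2\pi T\sum_m{\cal D}^2_{\varepsilon_n-\varepsilon_m}\to{\cal D}_{\varepsilon_n}$,
so that
\begin{equation}
\label{eq:G}
\big\langle[w(x)\bar w(x')]^{\alpha\alpha}_{nn}\big\rangle_0
=-\frac{2\gamma}{\pi\nu}\,G_{\varepsilon_n}(x,x')+O(\gamma^2),\qquad
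(G_\varepsilon)_{ii'}=\sum_l({\cal D}_\varepsilon)_{il,i'l}.
\end{equation}
We also need
$H_\varepsilon=\int_\varepsilon^\infty d\omega\,G_\omega(x,x)$, defined by
dimensional regularization. In the figure-eight diagrams below, the two
propagators share one index. We display the terms in which this index has
positive frequency $\varepsilon$. The other terms are their complex
conjugates.

{\it (a) The Hikami box} \cite{Hikami}. After integration by parts, the
quartic term of the non-interacting part of (\ref{eq:S}) is
\begin{equation}
S_4=\frac{\pi\nu}{16}\int d^dx\,\Tr\Big[D(w\nabla\bar w)^2+D(\nabla w\,\bar w)^2
+w\bar w\,({\cal D}^{-1}w)\,\bar w+w\,(\bar w{\cal D}^{-1})\,w\bar w\Big].
\end{equation}
In the last two terms ${\cal D}^{-1}$ removes one diffuson, which turns
$G_\varepsilon$ into $H_\varepsilon$. The contribution per replica is
\begin{equation}
\label{eq:a}
\frac{\gamma^2}{4\pi\nu}\sum_{\varepsilon>0}\int d^dx\,
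\tr\Big[D(\nabla_xG_\varepsilon)^2+D(\nabla_{x'}G_\varepsilon)^2
+2G_\varepsilon H_\varepsilon\Big]_{x'=x}.
\end{equation}

{\it (b) The quartic interaction vertex.} This comes from the terms
$-\frac12w\bar w+\frac12\bar ww$ in each $q_k$, and its coefficient is
$\pi^2\nu\gamma T/8$. Contracting within each $q_k$ requires two interaction
parts and is of order $\gamma^3$. Contracting $w\bar w$ in one factor with
$\bar ww$ in the other is non-planar.

What remains is the contraction between like factors. At least one
propagator must be an interaction part, or else the shared replica index is
free. At order $\gamma^2$ the other is a free part, and there are two ways
to choose it. The two unshared frequencies are summed independently. The
free part gives $(2/\pi\nu)H_\varepsilon/2\pi T$ and the interaction part
gives (\ref{eq:G}). The contribution is
\begin{equation}
\label{eq:b}
-\frac{\gamma^2}{2\pi\nu}\sum_{\varepsilon>0}\int d^dx\,
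\tr G_\varepsilon H_\varepsilon .
\end{equation}

{\it (c) Two cubic interaction vertices.} These already supply $\gamma^2$,
so all propagators are free parts. The vertex has the flavor structure
$\tr(w_1w_2\bar w_3)$, with $\omega_1+\omega_2=\omega_3$. A self-contraction
would leave a leg with zero frequency, which is impossible. The only planar
diagram joins each leg to its conjugate at the other vertex.

The vertex comes in two types: either $w_1$ and $\bar w_3$ share their
positive index, or $w_2$ and $\bar w_3$ share their negative index. If both
vertices are of the same type, the shared replica index is free. If they
are of different types, then $n_1=n_3$ and $m_2=m_3$. Frequency conservation
then requires $n_2=m_1$, which is impossible because these have opposite
signs. So these diagrams vanish.

The term (\ref{eq:b}) cancels the last term of (\ref{eq:a}). With
$\nabla_\pm=\nabla_x\pm\nabla_{x'}$, we are left with
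\begin{equation}
\label{eq:F2}
F_2=\frac{\gamma^2D}{8\pi^2\nu}\,{\rm Re}\int_0^\infty d\varepsilon\int d^2x\;
\tr\big[(\nabla_+G_\varepsilon)^2+(\nabla_-G_\varepsilon)^2\big]_{x'=x}.
\end{equation}

The RG provides a check. Each of the cancelled terms contains
$\Delta^2\ln^2\Lambda$, whereas (\ref{eq:F2}) is ultraviolet finite and
vanishes for uniform $\bD$. This is required by Sec.~\ref{sec:RG}. For
$b\to1$ the susceptibility is exactly linear in $\ell$, and neither $D$ nor
$\gamma$ is renormalized.

\subsection{The spin stiffness}

Let $\bD=\Delta_0\bn(x)$, with $\bn$ a slowly varying unit vector. In terms
of Brownian paths from $x$ to $x'$,
\begin{equation}
G_\varepsilon(x,x')=M\int_0^\infty\frac{ds}{4\pi Ds}\,
e^{-\varepsilon s-(x-x')^2/4Ds}\;\mathbb E\big[U\,{\rm tr}_2U^{-1}\big].
\end{equation}
To first order in gradients, ${\rm tr}_2U^{-1}=2\cos(\Delta_0s/2)$ and
\begin{equation}
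\delta U=-\frac{i\Delta_0}{2}\,(\partial_i\bn\cdot\bs)\int_0^sds'\,x_i(s')\,
e^{-i\Delta_0(s/2-s')\,\bn\cdot\bs}.
\end{equation}
The mean of $x(s')$ is $x(1-s'/s)+x's'/s$. So $\nabla_+$ replaces it by $1$,
and $\nabla_-$ replaces it by $1-2s'/s$. With $\xi=\varepsilon/\Delta_0$, we
find
\begin{equation}
\nabla_+G_\varepsilon=-\frac{iN}{4\pi D}\,a_+(\xi)\,\nabla\bn\cdot\bs,\qquad
\nabla_-G_\varepsilon=\frac{iN}{4\pi D}\,a_-(\xi)\,(\bn\times\nabla\bn)\cdot\bs,
\end{equation}
where
\begin{align}
a_+&=\int_0^\infty\frac{dy}{y}\,e^{-\xi y}\,\frac{\sin y}{2}
=\frac12\int_0^1\frac{\xi\,dv}{\xi^2+v^2},\\
a_-&=\int_0^\infty\frac{dy}{y}\,e^{-\xi y}
\Big[\frac{\sin y}{y}-\frac{1+\cos y}{2}\Big]
=\int_0^1\frac{v(v-\frac12)\,dv}{\xi^2+v^2}.
\end{align}
Both gradients are anti-Hermitian, so both terms of (\ref{eq:F2}) are
negative. The frequency integral is
\begin{equation}
I\equiv\int_0^\infty d\xi\,(a_+^2+a_-^2)
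=\frac\pi2\int_0^1\!\!\int_0^1dv\,dv'\,
\frac{\frac14+(v-\frac12)(v'-\frac12)}{v+v'}
=\frac{\pi}{12}\,(1+2\ln2).
\end{equation}
Thus $F_2=\frac12\rho_s\int d^2x\,(\nabla\bn)^2$, with
\begin{equation}
\label{eq:rho}
\rho_s=-\frac{1+2\ln2}{192\pi}\,N^2\gamma\,\kappa\,\Delta_0\,
\big[1+O(\gamma)\big].
\end{equation}
Equivalently, $\cE$ acquires the term
$-I\kappa\Delta_0D\langle(\nabla\bn)^2\rangle$. By (\ref{eq:R2}), this is
the leading contribution to the stiffness. The uniform ferromagnet is
unstable.

\section{Physics of the Helical Metal}
\label{sec:helix}

A negative stiffness could lead to a helix, to a skyrmion crystal, or to
something less regular. By (\ref{eq:bound}), a texture which varies on the
scale $\sqrt{D/\Delta_0}$ costs an energy of order $\Delta_0^2$ where it
does so. A correction of relative order $\kappa$ cannot repay this, so only
slow textures compete. Their amplitude may be set to $\Delta_0$: it is
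massive, and the one-loop stiffness vanishes for every value of it.

Define
\begin{equation}
\mu=D(\nabla\bn)^2,\qquad \bm\tau=D\nabla^2\bn+\mu\,\bn,\qquad
f=D\,\bn\cdot(\partial_1\bn\times\partial_2\bn).
\end{equation}
Here $f$ is proportional to the skyrmion density. Choose a frequency
$\Omega_0$ with $Dq^2\ll\Omega_0\ll\Delta_0$, where $q$ is a typical
wavevector of the texture. In the Appendix we expand (\ref{eq:identity}) to
fourth order in gradients. Adding the two-loop term gives
\begin{equation}
\label{eq:grad}
\cE-\cE_0=-I\kappa\Delta_0\langle\mu\rangle
+\frac16\langle\bm\tau^2\rangle+\frac19\langle f^2\rangle
+\Big(\frac12\ln\frac{\Delta_0}{\Omega_0}-\frac{11}{12}\Big)\langle\mu^2\rangle
+{\cal N}[\mu],
\end{equation}
where
\begin{equation}
\label{eq:N}
{\cal N}[\mu]=4\pi D\int_0^{\Omega_0}d\Omega\;
\Sp\big[K^{-1}\mu-\ln(K+\mu)+\ln K\big].
\end{equation}

This functional can be minimized without an ansatz. Its last two terms are
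strictly convex in $\mu(x)$ and translationally invariant. At fixed
$\langle\mu\rangle$, they are therefore smallest for constant $\mu$. The
terms in $\bm\tau$ and $f$ are non-negative. The three conditions
$\mu={\rm const.}$, $\bm\tau=0$ and $f=0$ are all met by
\begin{equation}
\bn={\bf e}_1\cos({\bf p}\cdot{\bf x})+{\bf e}_2\sin({\bf p}\cdot{\bf x}),
\qquad\mu=Dp^2,
\end{equation}
where ${\bf e}_1$ and ${\bf e}_2$ are orthonormal.

No other texture meets them. Integration by parts gives
$\sum_{ik}\langle|\bn\times\partial_i\partial_k\bn|^2\rangle
=\langle\bm\tau^2+2f^2\rangle/D^2$. If this vanishes, $\bn$ maps every
straight line to a great circle traversed at constant speed. Since $f=0$,
$\bn$ is also constant along one direction, so it is a planar helix.

For constant $\mu$,
${\cal N}=\int_0^{\Omega_0}d\Omega\,[(\Omega+\mu)\ln(1+\mu/\Omega)-\mu]
\simeq\frac12\mu^2[\ln(\Omega_0/\mu)+\frac32]$. The auxiliary frequency
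cancels, leaving
\begin{equation}
\label{eq:Ehelix}
\cE-\cE_0=-I\kappa\Delta_0\,\mu
+\mu^2\Big(\frac12\ln\frac{\Delta_0}{\mu}-\frac16\Big).
\end{equation}
The wavevector of the ground state is the small root of
\begin{equation}
\label{eq:pitch}
\frac{Dp^2}{\Delta_0}\Big(\ln\frac{\Delta_0}{Dp^2}-\frac56\Big)
=\frac{\pi}{12}\,(1+2\ln2)\,\kappa\,\big[1+O(\gamma)\big],
\end{equation}
with $\Delta_0$ and $\kappa$ given by (\ref{eq:gap}). Since
$Dp^2/\Delta_0\sim\kappa/\ln(1/\kappa)$, the gradient expansion is
self-consistent. The omitted gradient and loop terms are smaller by a factor
$\kappa$, up to logarithms. The system is ferromagnetic over many coherence
lengths $\sqrt{D/\Delta_0}$, but it has no net moment.

What happens to transport? A gapless triplet diffuson would have to be
uniform and everywhere parallel to $\bn$, so the helix gaps all of them. The
$M^2$ spin-singlet valley modes remain gapless. Their interaction amplitude
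is still $\gamma$ at leading order. Indeed, expanding (\ref{eq:F1}) in $T$
and in a valley field shows that the gapped modes change the specific heat
and the valley susceptibility by the same relative amount, and the ratio of
these quantities defines $1+\gamma$.

Below the scale $Dp^2$, the resistance therefore obeys (\ref{eq:RG}) with
$M^2$ in place of $N^2$, and it continues to fall. At $N=\infty$ the ordered
state is a metal. This differs from the single-valley ferromagnet, which
flows towards an insulator \cite{NY}.

\section{Phase Diagram at Finite Temperature and in $2+\epsilon$ Dimensions}

The one-loop stiffness vanishes only at $T=0$ and $d=2$. Consider first
$T>0$ in two dimensions, to leading order in $\gamma$. The sum
(\ref{eq:F1}) then involves
$2\pi T\sum_\omega\omega e^{-\omega s}=(\pi T/\sinh\pi Ts)^2$, and
\begin{equation}
\cE=a\langle\bD^2\rangle+\int\frac{ds}{s}
\Big(\frac{\pi T}{\sinh\pi Ts}\Big)^2\,\mathbb E\big[({\rm tr}_2U)^2-4\big],
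\end{equation}
with a cutoff at small $s$. For amplitude $\Delta$, the $q^2$ term of
(\ref{eq:Pi}) gives
\begin{equation}
\mathbb E({\rm tr}_2U)^2=2+2\cos\Delta s
+\langle\mu\rangle\,s\Big[\frac{2\sin\Delta s}{\Delta s}-1-\cos\Delta s\Big]+\dots
\end{equation}
The uniform gap equation is
$a\Delta=\int ds\,(\pi T/\sinh\pi Ts)^2\sin\Delta s$. Comparing its limits
$T=0$ and $\Delta=0$ gives $T_c=e^{\gamma_E}\Delta_0/2\pi$, where $\gamma_E$
is Euler's constant. The coefficient of $\langle\mu\rangle$ is
\begin{equation}
P(\Delta)-2\int_0^1dv\,P(v\Delta),\qquad
P(\Delta)=\frac{\pi\Delta}{2}\coth\frac{\Delta}{2T}-\pi T .
\end{equation}
It is positive for all $0<T<T_c$, because $P$ is strictly convex and
$P(0)=0$. For $T\ll\Delta_0$ it equals $\pi T$. It outweighs the two-loop
term above the Lifshitz temperature
\begin{equation}
T_L=\frac{1+2\ln2}{12}\,\kappa\,\Delta_0\ \ll\ T_c .
\end{equation}
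On cooling, the $N=\infty$ paramagnet thus evolves continuously into a
ferromagnet at $T_c$, and this twists at $T_L$. At $T>0$ this is a local
analysis; the global bound (\ref{eq:bound}) was proved for $T=0$.

Now take $T=0$ and $d=2+\epsilon$, with $\epsilon\sim\kappa_0$. The flow is
$d\kappa/d\ell=-\epsilon\kappa/2-b\kappa^2$ and $d\ln\nu/d\ell=\kappa$. Its
solution is
\begin{equation}
(\nu/\nu_0)^b=1+\frac{2b\kappa_0}{\epsilon}\big(1-e^{-\epsilon\ell/2}\big),
\qquad\kappa=\kappa_0e^{-\epsilon\ell/2}(\nu_0/\nu)^b .
\end{equation}
Order appears if $(\nu/\nu_0)^b$ reaches $1/j$. The coupling at that point
is
\begin{equation}
\kappa_*=j\kappa_0-\frac{(1-j)\,\epsilon}{2b},
\end{equation}
and the point is reached only if $\kappa_*>0$. At small $q$ and $\epsilon$,
(\ref{eq:R}) gives $R=\pi\epsilon Dq^2/8\Delta_0$. The total coefficient of
$\langle\mu\rangle$ is therefore $(\pi\epsilon/8-I\kappa_*)\Delta_0$. For
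weak interactions there are three metallic phases:
\begin{equation}
\begin{array}{ll}
\text{paramagnet:}&\kappa_*<0,\\[2pt]
\text{ferromagnet:}&0<\kappa_*<\kappa_L,\\[2pt]
\text{helimagnet:}&\kappa_*>\kappa_L,
\end{array}
\qquad\qquad
\kappa_L=\frac{3\,\epsilon}{2(1+2\ln2)}\approx0.63\,\epsilon .
\end{equation}
Near the onset of order the stiffness is positive, in agreement with
Ref.~\onlinecite{BKMV}. As $\epsilon\to0$, the paramagnetic and
ferromagnetic regions both shrink to zero.

\section{Discussion}

Nayak and Yang's uniform solution is the true minimum of their one-loop
action, and their conclusion that a dirty metal orders for arbitrarily weak
interactions holds in a controlled model of electrons. The type of order
in two dimensions, however, cannot be decided at one loop. It is natural to
suppose that purely ferromagnetic exchange cannot produce a modulated state
in a good conductor. Equation (\ref{eq:rho}) is a counterexample.

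Several limitations remain. We have computed the two-loop stiffness only
for small $\gamma$, and its sign could change at strong coupling. At finite
$N$, thermal fluctuations turn $T_c$ into a crossover in two dimensions. The
valley amplitude also resumes its slow growth according to (\ref{eq:RG}).
Finally, the sample-specific part of the free energy, of relative size
$1/N$, couples to the direction of ${\bf p}$. We expect it to break the
helix into large domains, as in the helical glass of
Ref.~\onlinecite{TKG}, but we have not derived this. For $N=2$ these effects
are not parametrically small, and the ground state of that problem is not
settled by the present calculation.

\appendix

\section{Fourth-Order Gradient Expansion of the One-Loop Action}

Let $d=2$ and $\bD=\Delta_0\bn$. In (\ref{eq:identity}), ${\cal A}_\Omega$
and ${\cal B}_\Omega$ begin at fourth order in gradients. The second-order
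terms integrate to zero by (\ref{eq:R2}). We collect the higher terms
separately above and below $\Omega_0$, and write
$\lambda=\ln(\Delta_0/\Omega_0)$.

{\it The kernel $R$.} Up to corrections of relative order
$\Omega_0/\Delta_0$, its contribution is
\begin{equation}
\label{eq:app1}
\tfrac16D^2\langle(\nabla^2\bn)^2\rangle
=\tfrac16\langle\bm\tau^2+\mu^2\rangle .
\end{equation}

{\it The term ${\cal B}_\Omega$.} The kernel of
$\sum_c\Delta_cK^{-1}\Delta_c$ is
$\Delta_0^2K^{-1}(x-x')[1-\frac12|\bn(x)-\bn(x')|^2]$. Introduce the matrix
$g_{il}=D\,\partial_i\bn\cdot\partial_l\bn$, which has trace $\mu$ and
determinant $f^2$. To second order in gradients,
\begin{equation}
X-X_0=\frac{\Delta_0^2}{2DK_k}\,g_{il}
\frac{\partial^2K_k^{-1}}{\partial k_i\partial k_l}
=-\frac{\Delta_0^2}{K_k^3}
\Big[\mu(1-2z)-2z\sqrt{\mu^2-4f^2}\,\cos2\theta\Big].
\end{equation}
Here $z=Dk^2/K_k$, and $\theta$ is the angle between ${\bf k}$ and a
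principal axis of $g$. To the required order,
${\cal B}_\Omega=\frac12\int_k\langle(X-X_0)^2\rangle/(1+X_0)^2$.

The measure $4\pi D\,d\Omega\,d^2k/(2\pi)^2$ equals
$K\,dK\,dz\,d\theta/2\pi$, and $\Omega>\Omega_0$ means
$K>\Omega_0/(1-z)$. For $K_1\ll\Delta_0$ we have
$\int_{K_1}^\infty dK\,\Delta_0^4/[K(K^2+\Delta_0^2)^2]
=\ln(\Delta_0/K_1)-\frac12$. The contribution is therefore
\begin{equation}
\label{eq:app2}
\frac12\int_0^1dz\Big[\lambda-\frac12+\ln(1-z)\Big]
\big\langle(1-4z+6z^2)\mu^2-8z^2f^2\big\rangle
=\Big(\frac\lambda2-\frac{13}{12}\Big)\langle\mu^2\rangle
+\Big(\frac{28}{9}-\frac{4\lambda}{3}\Big)\langle f^2\rangle .
\end{equation}

{\it The term ${\cal A}_\Omega$.} Let
$\chi=\frac12({\rm tr}_2U-{\rm tr}_2\tilde U)$. Second-order perturbation
theory about the direction $\bn_0$ at the base point gives, up to an overall
sign,
\begin{equation}
\chi=\frac{\Delta_0^2}{2}\int_{0<s_1<s_2<s}ds_1\,ds_2\;
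\bn_0\cdot\big[\bn(s_1)\times\bn(s_2)\big]\,
\sin\big[\Delta_0(s/2-s_2+s_1)\big].
\end{equation}
The triple product equals $(f/D)\,x(s_1)\times x(s_2)$. Expand the closed
path as $x_1+ix_2=\sqrt D\sum_r\zeta_re^{i\varpi_rs'}$, with
$\varpi_r=2\pi r/s$. For $r\ne0$ the $\zeta_r$ are independent complex
Gaussians with $\mathbb E|\zeta_r|^2=4/(s\varpi_r^2)$. Writing
$y=\Delta_0s$, we obtain
\begin{equation}
\chi=\frac{\Delta_0^2fs}{2}\,\sin\frac y2\,
\sum_{r\ne0}\frac{\varpi_r|\zeta_r|^2}{\varpi_r^2-\Delta_0^2}.
\end{equation}
This has zero mean, and its variance is
\begin{equation}
\mathbb E\chi^2=\sum_{r\ne0}
\frac{4\Delta_0^4\langle f^2\rangle\sin^2(y/2)}
{\varpi_r^2(\varpi_r^2-\Delta_0^2)^2}
=\langle f^2\rangle s^2\Big[\frac23-\frac{\cos y}{6}+\frac{3\sin y}{2y}
-\frac{4(1-\cos y)}{y^2}\Big].
\end{equation}
The sum follows by partial fractions from
$\sum_{r\neq0}(\varpi_r^2-\Delta_0^2)^{-1}
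=\Delta_0^{-2}[1-\frac y2\cot\frac y2]$.

We need $2\int ds\,s^{-3}e^{-\Omega_0s}\,\mathbb E\chi^2$. Cut off the four
integrals at $y=\delta$, and set $c=-\ln\delta-\gamma_E$. They equal
$\frac23(\lambda+c)$, $-\frac16c$, $\frac32(c+1)$ and $-(2c+3)$. The cutoff
cancels, and the contribution is
\begin{equation}
\label{eq:app3}
\Big(\frac{4\lambda}{3}-3\Big)\langle f^2\rangle .
\end{equation}

{\it Frequencies below $\Omega_0$.} The two transverse diffusons have gaps
$\pm i\Delta_0$. Their fourth-order contribution from this range is smaller
by $\Omega_0/\Delta_0$. The longitudinal diffuson $w=\phi\,\bn\cdot\bs$ is
soft. Since $\bn\cdot\nabla^2(\phi\bn)=\nabla^2\phi-(\nabla\bn)^2\phi$, its
inverse propagator is $K+\mu(x)$. The part of its determinant linear in
$\mu$ has already been counted among the second-order terms. The remainder
is (\ref{eq:N}).

Adding (\ref{eq:app1}), (\ref{eq:app2}), (\ref{eq:app3}) and (\ref{eq:N})
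gives the one-loop part of (\ref{eq:grad}).

There are two checks. First, the logarithms multiplying $f^2$ cancel between
(\ref{eq:app2}) and (\ref{eq:app3}). They must, because the soft mode
depends on the texture only through $\mu$. Second, for a helix $L$ has
constant coefficients in the rotating frame, and the triplet determinant is
exactly
\begin{equation}
K_k\big[(K_k+\mu)^2-4D\mu\,({\bf k}\cdot\hat{\bf p})^2\big]
+\Delta_0^2(K_k+\mu).
\end{equation}
Dividing by its value at $\Delta_0=0$ and integrating the logarithm over
${\bf k}$ and $\Omega$ reproduces the second term of (\ref{eq:Ehelix}),
including the constant $-1/6$.

\begin{thebibliography}{99}
\bibitem{Fink} A. M. Finkelstein, Sov. Phys. JETP {\bf 57}, 97 (1983);
Z. Phys. B {\bf 56}, 189 (1984).
\bibitem{CDLM} C. Castellani, C. Di Castro, P. A. Lee, and M. Ma,
Phys. Rev. B {\bf 30}, 527 (1984).
\bibitem{KB} T. R. Kirkpatrick and D. Belitz,
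Phys. Rev. B {\bf 53}, 14364 (1996).
\bibitem{AK} A. V. Andreev and A. Kamenev,
Phys. Rev. Lett. {\bf 81}, 3199 (1998).
\bibitem{CM} C. Chamon and E. R. Mucciolo,
Phys. Rev. Lett. {\bf 85}, 5607 (2000).
\bibitem{NY} C. Nayak and X. Yang, arXiv:cond-mat/0302503 (2003).
\bibitem{YN} X. Yang and C. Nayak, arXiv:cond-mat/0501431 (2005).
\bibitem{BKMS} D. Belitz, T. R. Kirkpatrick, M. T. Mercaldo, and
S. L. Sessions, Phys. Rev. B {\bf 63}, 174428 (2001).
\bibitem{BKMV} D. Belitz, T. R. Kirkpatrick, A. J. Millis, and T. Vojta,
arXiv:cond-mat/9806168 (1998).
\bibitem{PF02} A. Punnoose and A. M. Finkelstein,
Phys. Rev. Lett. {\bf 88}, 016802 (2002).
\bibitem{PF05} A. Punnoose and A. M. Finkelstein,
Science {\bf 310}, 289 (2005).
\bibitem{NBR} P. A. Nosov, I. S. Burmistrov, and S. Raghu,
arXiv:2008.11214 (2020).
\bibitem{Burm} I. S. Burmistrov, arXiv:1901.10412 (2019). Equation (10)
there is our (\ref{eq:RG}) for $N=4$, with $\sigma_{xx}=1/t$ and $y=\ell/2$.
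\bibitem{ZF} X. Zhang and M. S. Foster,
Phys. Rev. B {\bf 110}, 155137 (2024).
\bibitem{ZFM} X. Zhang, M. S. Foster, and M. M\"uller,
arXiv:2608.28739 (2026).
\bibitem{CGS} G. J. Conduit, A. G. Green, and B. D. Simons,
Phys. Rev. Lett. {\bf 103}, 207201 (2009).
\bibitem{TKG} S. J. Thomson, F. Kr\"uger, and A. G. Green,
arXiv:1303.4300 (2013).
\bibitem{BKV} D. Belitz, T. R. Kirkpatrick, and T. Vojta,
Phys. Rev. B {\bf 55}, 9452 (1997).
\bibitem{tH} G. 't Hooft, Nucl. Phys. B {\bf 72}, 461 (1974).
\bibitem{Simon} B. Simon, {\it Functional Integration and Quantum Physics}
(Academic Press, New York, 1979).
\bibitem{DGHL} A. Deuchert, A. Geisinger, C. Hainzl, and M. Loss,
Ann. Henri Poincar\'e {\bf 19}, 1507 (2018).
\bibitem{Hikami} S. Hikami, Phys. Rev. B {\bf 24}, 2671 (1981).
\end{thebibliography}

\end{document}
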